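\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\Hl}{\mathcal{H}_{\log}}
\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Logarithmic dimension of the exceptional set]
{Logarithmic dimension of the exceptional set of interval piecewise contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a piecewise $\lambda$-affine map of $[0,1)$ with $k$ pieces, $|\lambda|<1$, and let $\mathcal E_f$ be the set of $\delta$ for which $f+\delta\pmod 1$ fails to be asymptotically periodic. Gaiv\~ao showed that $\dim_H\mathcal E_f=0$. We prove that $\mathcal E_f\cap[0,1]$ can be covered by $O(\log^{k+1}(1/\varepsilon))$ intervals of length $\varepsilon$, and that $\mathcal E_f$ is a countable union of sets that can each be covered by $O(\log^{2}(1/\varepsilon))$ such intervals. The exponent $2$ does not depend on $k$ and is optimal. Both estimates come from a theorem on one-parameter families of piecewise Lipschitz contractions of $\Rr$, whose branches need not be injective.
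\end{abstract}

\maketitle

\section{Introduction}

Let $I=[0,1)$ and $k\ge2$. Consider a map $f\colon I\to I$ given by
\begin{equation}\label{eq:f}
f(x)=\phi_i(x)\quad\text{for }x\in[a_{i-1},a_i),\qquad 0=a_0<a_1<\dots<a_k=1,
\end{equation}
where the branches $\phi_i\colon\Rr\to\Rr$ are Lipschitz contractions. If they are all affine with the same slope $\lambda\in(-1,1)$, then $f$ is called \emph{piecewise $\lambda$-affine}. Write $R_\delta(x)=\{x+\delta\}$ for the rotation by $\delta$, and put $f_\delta=R_\delta\circ f$. A map is \emph{asymptotically periodic} if it has finitely many periodic orbits and each of its $\omega$-limit sets is one of them. Our subject is the size of the \emph{exceptional set}
$$
\mathcal E_f=\{\delta\in\Rr\colon f_\delta\text{ is not asymptotically periodic}\},
$$
which is invariant under integer translations. For piecewise $\lambda$-affine $f$, Nogueira, Pires and Rosales \cite{NPR} proved that $\mathcal E_f$ is Lebesgue null. Pires \cite{P} obtained $\dim_H\mathcal E_f=0$ in a special case, and Gaiv\~ao \cite[Theorem A]{G} obtained it for every such $f$.

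To go further we need a finer scale. We say that $X\subset\Rr$ has \emph{logarithmic order $s$} if there is $C>0$ such that, for all $0<\varepsilon\le1/2$, the set $X$ can be covered by at most $C(\log(1/\varepsilon))^s$ closed intervals of length $\varepsilon$. Such a set has upper box dimension zero. It also has finite measure for $\Hl^s$, the Hausdorff measure with gauge $h_s(t)=(\log(1/t))^{-s}$. The \emph{logarithmic dimension} of $X$ is $\dim_{\log}X=\inf\{s>0\colon\Hl^s(X)=0\}$.

\begin{thmx}\label{thmA}
Let $f$ be as in \eqref{eq:f}, and assume one of the following:
\begin{enumerate}
\item[(a)] $f$ is piecewise $\lambda$-affine;
\item[(b)] all branches are non-decreasing;
\item[(c)] all branches have Lipschitz constant less than $1/2$.
\end{enumerate}
Then $\mathcal E_f\cap[0,1]$ has logarithmic order $k+1$, and $\mathcal E_f$ is a countable union of sets of logarithmic order $2$. In particular, $\Hl^2$ is $\sigma$-finite on $\mathcal E_f$ and
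$$\dim_{\log}\mathcal E_f\le2.$$
\end{thmx}

To our knowledge, estimates on this scale were available only for the contracted rotations $x\mapsto\{\lambda x+b\}$, $0<\lambda<1$. Let $\mathcal F_\lambda$ be the set of $b\in(0,1)$ for which this map has irrational rotation number. Laurent and Nogueira \cite{LN} proved that $\dim_H\mathcal F_\lambda=0$, using the Farey tree structure found by Bugeaud and Conze \cite{BC}. Janson and \"Oberg \cite[Section 7]{JO} then showed that $\Hl^2(\mathcal F_\lambda)<\infty$ and $\Hl^1(\mathcal F_\lambda)>0$. We close the gap between these two bounds.

\begin{thmx}\label{thmB}
For $0<\lambda<1$, the measure $\Hl^s(\mathcal F_\lambda)$ is infinite if $0<s<2$ and zero if $s\ge2$. Consequently, if $f(x)=\{\lambda x+b\}$ with $1-\lambda<b<1$, then $\dim_{\log}\mathcal E_f=2$, and the exponent $2$ in Theorem~\ref{thmA} cannot be lowered.
\end{thmx}

Behind Theorem~\ref{thmA} are results on the real line. An \emph{IFS} is a list $\Phi=(\phi_1,\dots,\phi_k)$ of Lipschitz contractions of $\Rr$. Let $\Omega_k$ be the set of $\ba=(a_1,\dots,a_{k-1})$ with $a_1<\dots<a_{k-1}$, and let $S_{\ba}=\{a_1,\dots,a_{k-1}\}$. Put $I_1=(-\infty,a_1)$, $I_k=[a_{k-1},\infty)$ and $I_i=[a_{i-1},a_i)$ for $1<i<k$. We denote by $f_{\Phi,\ba}$ the map equal to $\phi_i$ on $I_i$, and we call it \emph{tame} if none of its $\omega$-limit sets meets $S_{\ba}$. Tame maps are asymptotically periodic (see Section~\ref{sec:prelim}).

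By \cite[Theorem 1.4]{NPR}, each IFS has a set $W\subset\Rr$ of full Lebesgue measure such that $f_{\Phi,\ba}$ is asymptotically periodic, with at most $k$ periodic orbits, whenever $S_{\ba}\subset W$. We show that the complement of $W$ can be taken compact and of box dimension zero.

\begin{thmx}\label{thmC}
For every IFS $\Phi=(\phi_1,\dots,\phi_k)$ there is a compact set $C_\Phi$ of logarithmic order $k$ such that $f_{\Phi,\ba}$ is asymptotically periodic whenever $S_{\ba}\cap C_\Phi=\emptyset$. Moreover, $f_{\Phi,\ba}$ has at most $k$ periodic orbits for every $\ba\in\Omega_k$.
\end{thmx}

The bound of $k$ periodic orbits for every $\ba$ was known for injective maps \cite{NP} and for increasing branches \cite{GN}.

Now let $\Phi_\delta=(\phi_{1,\delta},\dots,\phi_{k,\delta})$ depend on a parameter $\delta$ in a compact interval $\Delta$, with all Lipschitz constants at most $\kappa<1$. For a word $w=w_1\cdots w_m$ in the letters $1,\dots,k$, write $\phi_{w,\delta}=\phi_{w_m,\delta}\circ\dots\circ\phi_{w_1,\delta}$. We call the family \emph{transversal} if there is $L\ge1$ such that
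\begin{equation}\label{eq:T}
L^{-1}(\delta'-\delta)\le\phi_{w,\delta'}(x)-\phi_{w,\delta}(x)\le L(\delta'-\delta)
\end{equation}
for all non-empty words $w$, all $x\in\Rr$ and all $\delta<\delta'$ in $\Delta$. A measure-theoretic transversality condition is used by Gaiv\~ao and Pires \cite{GP} to prove almost sure asymptotic periodicity in any dimension.

\begin{thmx}\label{thmD}
Let $(\Phi_\delta)_{\delta\in\Delta}$ be transversal and let $\ba\in\Omega_k$. The set of $\delta\in\Delta$ for which $f_{\Phi_\delta,\ba}$ is not tame has logarithmic order $k$, and it is a countable union of sets of logarithmic order $2$.
\end{thmx}

\begin{cor}\label{cor}
For every IFS $\Phi$ and every $\ba\in\Omega_k$, the set of $\delta\in\Rr$ for which $f_{\Phi,(a_1+\delta,\dots,a_{k-1}+\delta)}$ is not asymptotically periodic has logarithmic order $k$, and it is a countable union of sets of logarithmic order $2$.
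\end{cor}

In \cite[Theorem B]{G} this set is shown to have Hausdorff dimension zero when the branches are injective. That proof counts itineraries and needs points to have finitely many preimages. Corollary~\ref{cor} has no such hypothesis. We make no claim that the exponents $k$ and $k+1$ above are optimal in general.

Two arguments take the place of the count of itineraries. The first shows that a periodic orbit is determined by its number of visits to each $I_i$, whatever the partition, because sorting a vector does not increase distances. It is reminiscent of the count of simple geodesics by Birman and Series \cite{BS}. The second attaches to a parameter interval a weight, made from return times to the discontinuities, which does not increase in total under subdivision. This weight generalizes the length $1/(qq')$ of a Farey interval. From \cite{G} we borrow the removal of singular connections and the reduction from $I$ to $\Rr$ through a gap of the map.

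Section~\ref{sec:prelim} contains the first argument, and Theorem~\ref{thmC} follows in Section~\ref{sec:C}. The second argument is in Section~\ref{sec:D}, which proves Theorem~\ref{thmD} and Corollary~\ref{cor}. Theorems~\ref{thmA} and~\ref{thmB} are proved in Sections~\ref{sec:A} and~\ref{sec:B}.

\section{Preliminary results}\label{sec:prelim}

In this section $f=f_{\Phi,\ba}$, and $\kappa\in(0,1)$ bounds the Lipschitz constants of the branches. Choose $R\ge1$ with $|\phi_i(0)|\le(1-\kappa)(R-1)$ for all $i$, and put $K=[-R,R]$. Then $\phi_i(K)\subset K$ and $|f^n(x)|\le R-1+\kappa^n|x|$. So every orbit enters $K$ and stays there, and it suffices to study orbits in $K$. For $0<\varepsilon\le1$ define
$$
\nu(\varepsilon)=1+k\left\lceil\frac{\log(2R/\varepsilon)}{\log(1/\kappa)}\right\rceil .
$$
This function is non-increasing, is independent of $\ba$, and is $O(\log(1/\varepsilon))$ as $\varepsilon\to0$.

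\begin{lem}\label{lem:thin}
Every orbit in $K$ is covered by at most $\nu(\varepsilon)$ intervals of length at most $\varepsilon$.
\end{lem}

\begin{proof}
We claim that $f^n(K)$ is a union of at most $1+(k-1)n$ disjoint intervals, possibly degenerate, of total length at most $2R\kappa^n$. Suppose this holds for $n$. As the intervals are disjoint, cutting them along the partition $I_1,\dots,I_k$ adds at most $k-1$ pieces. Each piece is mapped onto an interval at most $\kappa$ times as long. Merging images that intersect increases neither their number nor their total length, so the claim holds for $n+1$.

Take the least $n$ with $2R\kappa^n\le\varepsilon$. Cover the first $n$ points of the orbit one by one, and the rest by the intervals of $f^n(K)$.
\end{proof}

The next lemma is a quantitative form of a standard criterion, for which see \cite{CGMU}.

\begin{lem}\label{lem:trap}
Let $0<\rho\le1$. If more than $\nu((1-\kappa)\rho)$ consecutive points of an orbit in $K$ are at distance greater than $\rho$ from $S_{\ba}$, then its $\omega$-limit set is a periodic orbit disjoint from $S_{\ba}$.
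\end{lem}

\begin{proof}
By Lemma~\ref{lem:thin}, two of these points, $x_s$ and $x_t$ with $s<t$, satisfy $|x_t-x_s|\le(1-\kappa)\rho$. Let $J=[x_s-\rho,x_s+\rho]$. By induction, $f^{i-s}(J)\subset[x_i-\rho,x_i+\rho]$ for $s\le i<t$, and these intervals miss $S_{\ba}$. Hence $f^{t-s}|_J$ is a contraction with values in $[x_t-\kappa\rho,x_t+\kappa\rho]\subset J$. The orbit of its fixed point avoids $S_{\ba}$ and attracts $x_s$.
\end{proof}

For $z\in\Rr^q$, let $\sort(z)$ be its non-decreasing rearrangement. This operation preserves coordinatewise inequalities and commutes with adding a constant to all coordinates. It is therefore $1$-Lipschitz for the maximum norm $\|\cdot\|$.

Let $\bn=(n_1,\dots,n_k)$ be a non-zero vector of non-negative integers. Put $N_0=0$, $N_j=n_1+\dots+n_j$ and $q=|\bn|=N_k$. Define $T_{\bn}\colon\Rr^q\to\Rr^q$ by
$$
T_{\bn}(y)=\sort\big(\phi_{i(1)}(y_1),\dots,\phi_{i(q)}(y_q)\big),
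$$
where $i(p)=i$ for $N_{i-1}<p\le N_i$. This is a $\kappa$-contraction, so it has a unique fixed point $Z(\bn)=(Z_1(\bn),\dots,Z_q(\bn))$. The essential point is that $Z(\bn)$ does not depend on $\ba$.

The \emph{count vector} of $z\in\Rr^q$ is the vector $\bn$ with $n_i=\#\{p\colon z_p\in I_i\}$.

\begin{lem}\label{lem:sort}
Let $z\in\Rr^q$ have count vector $\bn$, and let $\varepsilon\ge0$. If there is a permutation $\pi$ with $|f(z_p)-z_{\pi(p)}|\le\varepsilon$ for all $p$, then
$$\|\sort(z)-Z(\bn)\|\le\varepsilon/(1-\kappa).$$
\end{lem}

\begin{proof}
Let $y=\sort(z)$. Then $y_p\in I_{i(p)}$, so $T_{\bn}(y)=\sort(f(z_1),\dots,f(z_q))$. This vector is within $\varepsilon$ of $\sort(z_{\pi(1)},\dots,z_{\pi(q)})=y$. Thus $\|y-Z(\bn)\|\le\varepsilon+\kappa\|y-Z(\bn)\|$.
\end{proof}

\begin{lem}\label{lem:k}
The map $f$ has at most $k$ periodic orbits.
\end{lem}

\begin{proof}
Suppose that $O_0,\dots,O_k$ are distinct periodic orbits. Their count vectors lie in $\Zz^k$, so they satisfy a non-trivial relation $\sum u_i\bn(O_i)=0$ with $u_i\in\Zz$. Both signs occur among the $u_i$. Let $z$ list $u_i$ copies of $O_i$ for each $u_i>0$, and let $z'$ list $-u_i$ copies of $O_i$ for each $u_i<0$. These two vectors have the same count vector, and $f$ permutes the entries of each. Lemma~\ref{lem:sort} with $\varepsilon=0$ gives $\sort(z)=\sort(z')$. This is impossible, since distinct periodic orbits are disjoint.
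\end{proof}

Lemmas~\ref{lem:trap} and~\ref{lem:k} show that a tame map is asymptotically periodic.

Let $\mathcal P(\varepsilon)$ be the set of pairs $(\bn,p)$ such that $1\le p\le|\bn|\le\nu(\varepsilon)$ and $p\in\{N_j,N_j+1\}$ for some $1\le j<k$. Then
\begin{equation}\label{eq:P}
\#\mathcal P(\varepsilon)\le2(k-1)(\nu(\varepsilon)+1)^k .
\end{equation}

\begin{lem}\label{lem:near}
If $a_j$ belongs to an $\omega$-limit set of $f$ and $0<\varepsilon\le1$, then $|a_j-Z_p(\bn)|\le3\varepsilon/(1-\kappa)$ for some $(\bn,p)\in\mathcal P(\varepsilon)$.
\end{lem}

\begin{proof}
Let $(x_n)$ be an orbit in $K$ accumulating at $a_j$. Cover it as in Lemma~\ref{lem:thin}, and label each $x_n$ by one interval of the cover containing it. Form a directed graph on these intervals, with an arrow from the label of $x_n$ to that of $x_{n+1}$ for every $n$.

Some interval $J_1$ is the label of $x_n$ for infinitely many $n$ with $|x_n-a_j|\le\varepsilon$. Hence $J_1$ lies on a directed cycle. A shortest such cycle, $J_1\to\dots\to J_q\to J_1$, has $q\le\nu(\varepsilon)$. Its arrows provide points $z_p\in J_p$ with $f(z_p)\in J_{p+1}$, indices being taken modulo $q$. So $|f(z_p)-z_{p+1}|\le\varepsilon$ and $|z_1-a_j|\le2\varepsilon$.

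Let $\bn$ be the count vector of $z$, and let $y=\sort(z)$. Exactly $N_j$ entries of $y$ are less than $a_j$. Thus the least distance from $a_j$ to an entry of $y$ is attained at an index $p\in\{N_j,N_j+1\}$, and $|y_p-a_j|\le2\varepsilon$. Now apply Lemma~\ref{lem:sort}.
\end{proof}

\section{Proof of Theorem~\ref{thmC}}\label{sec:C}

Consider all points that belong both to $S_{\ba}$ and to an $\omega$-limit set of $f_{\Phi,\ba}$, for some $\ba\in\Omega_k$. Let $C_\Phi\subset K$ be the closure of the set of these points. If $S_{\ba}$ misses $C_\Phi$, then $f_{\Phi,\ba}$ is tame, hence asymptotically periodic.

Neither $\mathcal P(\varepsilon)$ nor $Z(\bn)$ depends on $\ba$. So Lemma~\ref{lem:near} covers $C_\Phi$ by $\#\mathcal P(\varepsilon)$ closed intervals of length $6\varepsilon/(1-\kappa)$. By \eqref{eq:P}, $C_\Phi$ has logarithmic order $k$. The last assertion of the theorem is Lemma~\ref{lem:k}. \qed

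\section{Proof of Theorem~\ref{thmD}}\label{sec:D}

Let $B$ be the set of $\delta\in\Delta$ for which $f_{\Phi_\delta,\ba}$ is not tame. By \eqref{eq:T}, each $\phi_{i,\delta}(x)$ is jointly continuous in $(\delta,x)$. In particular, the same $K$ and $\nu$ serve for all $\delta\in\Delta$.

\subsection{The covering of order $k$}
Write $T_{\bn,\delta}$ and $Z(\bn,\delta)$ for the objects of Section~\ref{sec:prelim} attached to $\Phi_\delta$. We claim that
\begin{equation}\label{eq:mono}
Z_p(\bn,\delta')-Z_p(\bn,\delta)\ge(\delta'-\delta)/L\qquad(\delta<\delta').
\end{equation}
For $m\ge1$, let $u(\delta)$ be the $p$-th coordinate of $T^m_{\bn,\delta}(0)$. The function $u$ is continuous, and for each $\delta$ it equals $\phi_{w,\delta}(0)$ for some word $w$ of length $m$. Fix $\delta$. There are finitely many such words, so if $\delta'>\delta$ is close enough to $\delta$, then $u(\delta')=\phi_{w,\delta'}(0)$ implies $u(\delta)=\phi_{w,\delta}(0)$. By \eqref{eq:T}, $u(\delta')-u(\delta)\ge(\delta'-\delta)/L$ for these $\delta'$. By continuity of $u$, this local inequality extends to all $\delta<\delta'$. Letting $m\to\infty$ gives \eqref{eq:mono}.

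By Lemma~\ref{lem:near}, $B$ is covered by the sets
$$
\{\delta\colon|a_j-Z_p(\bn,\delta)|\le3\varepsilon/(1-\kappa)\},\qquad 1\le j<k,\quad(\bn,p)\in\mathcal P(\varepsilon).
$$
Each has diameter at most $6L\varepsilon/(1-\kappa)$, by \eqref{eq:mono}. So $B$ has logarithmic order $k$, by \eqref{eq:P}.

\subsection{A countable decomposition}
Put $\sigma=1/(8L^2)$, and fix an integer $m_0\ge1$ with $10L^2\kappa^{m_0}\le\sigma$.

\begin{defn}
A \emph{type} is a triple $\tau=(\bc,V,\rho)$, where $\bc\in\Omega_k$, $V$ is a non-empty subset of $\{1,\dots,k-1\}$, and $\rho\in(0,1]$ is smaller than the distance between any two points of $S_{\bc}$. We let $A_\tau$ be the set of $\delta\in\Delta$ such that:
\begin{enumerate}
\item[(A1)] $|\phi_{w,\delta}(c_i)-c_j|>\rho$ for all $i,j\in V$ and all non-empty words $w$ of length less than $m_0$;
\item[(A2)] $f_{\Phi_\delta,\bc}$ has an orbit in $K$ that accumulates at $c_j$ from both sides for every $j\in V$, and stays at distance greater than $\rho$ from $c_j$ for every $j\notin V$.
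\end{enumerate}
\end{defn}

\begin{lem}\label{lem:types}
Apart from a countable set, $B$ is contained in a countable union of sets $A_\tau$.
\end{lem}

\begin{proof}
Following \cite{G}, say that $\delta$ has a \emph{singular connection} if $\phi_{w,\delta}(a_i)=a_j$ for some $i,j$ and some non-empty word $w$. By \eqref{eq:T}, only countably many $\delta$ have one. Let $\delta\in B$ have none, and let $(x_n)$ be an orbit of $f_{\Phi_\delta,\ba}$ in $K$ accumulating at a point of $S_{\ba}$. It visits $S_{\ba}$ at most once, so we may assume that it never does.

Let $V$ be the set of $j$ such that the orbit accumulates at $a_j$ from both sides, and put $c_j=a_j$ for $j\in V$. For $j\notin V$, some open interval with endpoint $a_j$ contains no $x_n$. Choose a rational $c_j$ in that interval, so close to $a_j$ that $\bc\in\Omega_k$. Each $x_n$ is on the same side of $c_j$ as of $a_j$. Hence $(x_n)$ is also an orbit of $f_{\Phi_\delta,\bc}$, and it keeps a positive distance from $c_j$ for $j\notin V$.

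If $V$ were empty, Lemma~\ref{lem:trap} would make the $\omega$-limit set a periodic orbit of $f_{\Phi_\delta,\bc}$. This set contains some $a_j$, so $\delta$ would have a singular connection. Therefore $V\ne\emptyset$, and $\delta\in A_{(\bc,V,\rho)}$ for every small rational $\rho>0$. Only countably many types arise in this way.
\end{proof}

It remains to prove that each $A_\tau$ has logarithmic order $2$. Fix $\tau=(\bc,V,\rho)$, and write $A=A_\tau$, $r=\#V$ and $g_\delta=f_{\Phi_\delta,\bc}$. For each $\delta\in A$ fix an orbit as in (A2), and call it the \emph{$\delta$-orbit}.

\subsection{Return times}
An \emph{edge} is a pair $e=(j,s)\in V\times\{-,+\}$, so there are $2r$ edges. A point $x$ is on side $-$ of $c_j$ if $x<c_j$, and on side $+$ otherwise. An interval $Q=[\alpha,\beta]$ is \emph{admissible} if $\alpha,\beta\in A$ and its length $\ell$ satisfies $0<\ell\le\rho/(20L)$.

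For each admissible $Q$ and each edge $e=(j,s)$, choose a point $y_0$ of the $\alpha$-orbit on side $s$ of $c_j$, with $|y_0-c_j|\le3L\ell$. Put $y_n=g_\alpha^n(y_0)$. Let $m_e=m_e(Q)$ be the least $n\ge1$ such that $|y_n-c_t|\le3L\ell$ for some $t\in V$. Both $y_0$ and $m_e$ exist by (A2). The index $t$ is unique, and we denote it by $t(e)$. Let $w_e$ be the word of length $m_e$ listing the branches applied to $y_0,\dots,y_{m_e-1}$. Finally, set
$$
\psi_e(\delta)=\phi_{w_e,\delta}(c_j)-c_{t(e)},\qquad D_j=[c_j-5L\ell,\,c_j+5L\ell],\qquad\eta=\frac{\sigma\ell}{2L}.
$$
The intervals $D_j$, $j\in V$, are pairwise disjoint.

\begin{lem}\label{lem:return}
Let $Q$ be admissible and let $e=(j,s)$.
\begin{enumerate}
\item We have $m_0\le m_e\le1+\nu((1-\kappa)\ell)$.
\item Let $\delta\in Q$, let $x\in D_j$ be on side $s$ of $c_j$, and put $x_n=g_\delta^n(x)$. For $0<n<m_e$, the point $x_n$ is at distance greater than $L\ell$ from $S_{\bc}$. Moreover,
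$$
x_{m_e}\in D_{t(e)}\quad\text{and}\quad|x_{m_e}-c_{t(e)}-\psi_e(\delta)|\le\eta .
$$
\end{enumerate}
\end{lem}

\begin{proof}
Write $m=m_e$. Suppose that $1\le n\le m$ and $n<m_0$. By (A1) and (A2), the distance from $y_n$ to $S_{\bc}$ exceeds $\rho-3L\ell\ge17L\ell$. This forces $m\ge m_0$. All of $y_1,\dots,y_{m-1}$ are at distance greater than $3L\ell$ from $S_{\bc}$, while the $\alpha$-orbit accumulates on $S_{\bc}$. Lemma~\ref{lem:trap} therefore gives $m-1\le\nu((1-\kappa)\ell)$, which proves (1).

For (2), let $x'_n=\phi_{v,\delta}(x)$, where $v$ is the prefix of $w_e$ of length $n$. Since $|x-y_0|\le8L\ell$, \eqref{eq:T} gives
$$
|x'_n-y_n|\le L\ell+8L\ell\kappa^n\qquad(1\le n\le m).
$$
The right side is at most $9L\ell$, and at most $2L\ell$ when $n\ge m_0$. Compare this with the distances $17L\ell$ and $3L\ell$ above. It follows that, for $0<n<m$, the point $x'_n$ is at distance greater than $L\ell$ from $S_{\bc}$ and lies in the same interval of the partition as $y_n$. The points $x$ and $y_0$ also lie in the same interval of the partition, being on the same side of $c_j$ and within $\rho$ of it. Hence $x_n=x'_n$ for $1\le n\le m$. Finally, $|x_m-c_{t(e)}|\le2L\ell+3L\ell$ and $|x_m-\phi_{w_e,\delta}(c_j)|\le5L\ell\kappa^{m_0}\le\eta$.
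\end{proof}

The next lemma is where the one-parameter structure is decisive: the two endpoints of $Q$ already use up all the edges.

\begin{lem}\label{lem:split}
Let $Q=[\alpha,\beta]$ be admissible. The $2r$ edges can be listed as $e_j,e'_j$, $j\in V$, so that
$$
t(e_j)=t(e'_j)=j,\qquad|\psi_{e_j}(\alpha)|\le\eta,\qquad|\psi_{e'_j}(\beta)|\le\eta .
$$
Moreover, $A\cap Q\subset[\alpha,\alpha+\sigma\ell]\cup[\beta-\sigma\ell,\beta]$.
\end{lem}

\begin{proof}
Let $\delta\in A\cap Q$. The $\delta$-orbit enters $\bigcup_{j\in V}D_j$. From then on it divides into consecutive segments of the kind described in Lemma~\ref{lem:return}(2), and only the endpoints of these segments come within $L\ell$ of $S_{\bc}$. Given $j\in V$, the orbit accumulates at $c_j$. So there is a sequence of segments, all belonging to one edge $e$, whose final points tend to $c_j$. This edge satisfies
\begin{equation}\label{eq:hit}
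t(e)=j\quad\text{and}\quad|\psi_e(\delta)|\le\eta .
\end{equation}
By \eqref{eq:T}, two parameters that satisfy \eqref{eq:hit} with the same edge differ by at most $2L\eta=\sigma\ell<\ell$.

Let $e_j$ and $e'_j$ be edges satisfying \eqref{eq:hit} for $\delta=\alpha$ and $\delta=\beta$ respectively. Then $e_j\ne e_j'$, so these $2r$ edges are distinct and there are no others. Any $\delta\in A\cap Q$ thus shares an edge with $\alpha$ or with $\beta$, and lies within $\sigma\ell$ of that endpoint.
\end{proof}

\begin{lem}\label{lem:grow}
Let $Q$, $e_j$ and $e'_j$ be as in Lemma~\ref{lem:split}, and let $Q'$ be admissible.
\begin{enumerate}
\item If $Q'\subset[\alpha,\alpha+\sigma\ell]$, then for all $j\in V$,
$$
m_{e_j}(Q')\ge m_{e_j}(Q),\qquad m_{e'_j}(Q')\ge m_{e'_j}(Q)+m_{(j,-)}(Q).
$$
\item If $Q'\subset[\beta-\sigma\ell,\beta]$, then for all $j\in V$,
$$
m_{e'_j}(Q')\ge m_{e'_j}(Q),\qquad m_{e_j}(Q')\ge m_{e_j}(Q)+m_{(j,+)}(Q).
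$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $\alpha'\in Q$ be the left endpoint of $Q'$. The segment that defines $m_e(Q')$ is part of an orbit of $g_{\alpha'}$. Its first point satisfies the hypothesis of Lemma~\ref{lem:return}(2) for $Q$ and $e$. Its last point is within $3L\sigma\ell=3\ell/(8L)$ of $S_{\bc}$. Since $3\ell/(8L)<L\ell$, that lemma gives $m_e(Q')\ge m_e(Q)$ for every edge $e$.

Consider case (1) and $e=e'_j$. After $m_e(Q)$ steps the segment is at a point $x\in D_j$. By Lemma~\ref{lem:return}(2), \eqref{eq:T} and Lemma~\ref{lem:split},
$$
x-c_j\le\psi_e(\alpha')+\eta\le\psi_e(\beta)-\frac{(1-\sigma)\ell}{L}+\eta\le-\frac{(1-2\sigma)\ell}{L}\le-\frac{3\ell}{4L}.
$$
So the segment does not end at $x$, and $x$ is on side $-$ of $c_j$. By Lemma~\ref{lem:return}(2) for the edge $(j,-)$, the segment continues for at least $m_{(j,-)}(Q)$ further steps.

In case (2), with $e=e_j$, the corresponding estimate is
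$$
x-c_j\ge\psi_e(\alpha)+\frac{(1-\sigma)\ell}{L}-\eta\ge\frac{3\ell}{4L},
$$
and we conclude with the edge $(j,+)$.
\end{proof}

\subsection{The covering of order $2$}
Define the \emph{weight} of an admissible interval by
$$
W(Q)=\prod_e m_e(Q)^{-1/r}\le1,
$$
the product being over all $2r$ edges. Let $P$, $P'$, $M_-$ and $M_+$ be the geometric means over $j\in V$ of $m_{e_j}(Q)$, $m_{e'_j}(Q)$, $m_{(j,-)}(Q)$ and $m_{(j,+)}(Q)$ respectively. Both $\{e_j,e_j'\}$ and $\{(j,-),(j,+)\}$ list every edge once, so
$$PP'=M_-M_+=1/W(Q).$$
Put
$$
W_-=\frac1{P(P'+M_-)},\qquad W_+=\frac1{P'(P+M_+)}.
$$
The geometric mean is superadditive: for positive numbers,
$$\prod_j(u_j+v_j)^{1/r}\ge\prod_j u_j^{1/r}+\prod_j v_j^{1/r}.$$
Hence Lemma~\ref{lem:grow} gives $W(Q')\le W_-$ in case (1), and $W(Q')\le W_+$ in case (2). Since $(M_-/P')(M_+/P)=1$, we also have
\begin{equation}\label{eq:add}
W_-+W_+=\frac1{PP'}\left(\frac1{1+M_-/P'}+\frac1{1+M_+/P}\right)=W(Q).
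\end{equation}

Let $0<\varepsilon\le1/2$ and $m^*=1+\nu((1-\kappa)\varepsilon)$. Let $Y\subset A$ be a finite set with at least two points, whose mutual distances are at least $\varepsilon$ and whose convex hull $Q=[\alpha,\beta]$ is admissible. We prove by induction on $\#Y$ that
\begin{equation}\label{eq:count}
\#Y\le2(m^*)^2\,W(Q).
\end{equation}
By Lemma~\ref{lem:split}, $Y$ is the disjoint union of the non-empty sets $Y_-=Y\cap[\alpha,\alpha+\sigma\ell]$ and $Y_+=Y\cap[\beta-\sigma\ell,\beta]$. We claim that $\#Y_\pm\le2(m^*)^2W_\pm$. If $Y_\pm$ has at least two points, this follows from the induction hypothesis and the bound on $W(Q')$, where $Q'$ is its convex hull. If it has one point, it follows because $P,P',M_\pm\le m^*$ by Lemma~\ref{lem:return}(1). Adding the two bounds and using \eqref{eq:add} proves \eqref{eq:count}.

Thus an interval of length $\rho/(20L)$ contains at most $2(m^*)^2$ points of $A$ with mutual distances at least $\varepsilon$. The interval $\Delta$ is covered by a fixed number of such intervals. So a maximal $\varepsilon$-separated subset of $A$ has $O(\log^2(1/\varepsilon))$ points, and every point of $A$ is within $\varepsilon$ of one of them. Hence $A$ has logarithmic order $2$. Together with Lemma~\ref{lem:types}, this proves Theorem~\ref{thmD}. \qed

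\begin{proof}[Proof of Corollary~\ref{cor}]
The set in question is bounded, by Theorem~\ref{thmC}. Put $\phi_{i,\delta}(x)=\phi_i(x-\delta)+\delta$. The composition along a word $w$ is $\phi_w(x-\delta)+\delta$, where $\phi_w=\phi_{w_m}\circ\dots\circ\phi_{w_1}$. So \eqref{eq:T} holds with $L=1/(1-\kappa)$. A translation conjugates $f_{\Phi_\delta,\ba}$ to $f_{\Phi,(a_1-\delta,\dots,a_{k-1}-\delta)}$. Apply Theorem~\ref{thmD} on a large interval $\Delta$, and change the sign of $\delta$.
\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{sec:A}

By compactness and periodicity, it suffices to prove both assertions for the part of $\mathcal E_f$ in a neighbourhood of an arbitrary $\delta_0\in\Rr$. As in \cite{G}, we cut the circle inside a gap.

The set $f(I)$ is a union of $k$ intervals of total length less than $1$. So some $c\in I$ lies outside the closure of $f_{\delta_0}(I)$ in $\Rr/\Zz$. Put
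$$
g_\delta=R_{-c}\circ f_{\delta_0+\delta}\circ R_c=R_\delta\circ g_0 .
$$
Then $g_0(I)\subset[2\theta,1-2\theta]$ for some $\theta>0$.

The points $R_{-c}(a_i)$, $0\le i<k$, divide $I$ into $k'$ half-open intervals, where $k'\in\{k,k+1\}$. Let $\ba'\in\Omega_{k'}$ list the division points in $(0,1)$. On each of these intervals, $g_0$ has the form $x\mapsto\phi_i(x+u)+v$ with constants $u,v$, because its values stay away from $0$ and $1$. Call these maps $\chi_1,\dots,\chi_{k'}$. They inherit whichever of (a), (b), (c) was assumed. Set $\Phi_\delta=(\chi_1+\delta,\dots,\chi_{k'}+\delta)$. For $|\delta|\le\theta$, the map $g_\delta$ is the restriction of $f_{\Phi_\delta,\ba'}$ to $I$, and it takes values in $[\theta,1-\theta]$.

We check that this family is transversal. Let $t=\delta'-\delta>0$, and let $d_n$ be the difference in \eqref{eq:T} for the prefix of length $n$ of a given word. Then $d_0=0$ and
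$$
d_{n+1}=t+\chi_i(y+d_n)-\chi_i(y)
$$
for some $i$ and $y$ depending on $n$. Hence $|d_n|\le t/(1-\kappa)$, where $\kappa$ is the largest Lipschitz constant. For $n\ge1$ we get a lower bound in each case:
\begin{enumerate}
\item[(a)] $d_n=t(1-\lambda^n)/(1-\lambda)\ge t(1-|\lambda|)/2$;
\item[(b)] $d_n\ge t$, by induction;
\item[(c)] $d_n\ge t-\kappa t/(1-\kappa)=t(1-2\kappa)/(1-\kappa)$.
\end{enumerate}

Suppose that $|\delta|\le\theta$ and that $f_{\Phi_\delta,\ba'}$ is tame. Then $g_\delta$ has finitely many periodic orbits, and each of its orbits converges to one that avoids $S_{\ba'}$. The conjugacy $R_c$ is a bijection of $I$ and is continuous off $S_{\ba'}$. Therefore $f_{\delta_0+\delta}$ is asymptotically periodic. Theorem~\ref{thmD}, applied with $k'\le k+1$ branches, now gives both assertions for $\mathcal E_f\cap[\delta_0-\theta,\delta_0+\theta]$. \qed

\section{Proof of Theorem~\ref{thmB}}\label{sec:B}

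We use the following known fact \cite[Theorem 3(iii) and formula (3)]{LN}. For each irrational $\xi\in(0,1)$, there is exactly one $b\in(0,1)$ for which $x\mapsto\{\lambda x+b\}$ has rotation number $\xi$, namely
\begin{equation}\label{eq:b}
b(\xi)=1-\lambda+(1-\lambda)^2\sum_{n\ge1}\lfloor n\xi\rfloor\lambda^{n-1}.
\end{equation}
Thus $\mathcal F_\lambda$ is the image of the irrationals of $(0,1)$ under this increasing function. Below, $p_n/q_n$ are the convergents of $\xi$, and $C$ denotes constants that may change from line to line.

\subsection{The case $s<2$}
Write $s=2/\mu^2$ with $\mu>1$. For small $\gamma>0$, the set
$$
X=\{\xi\in(0,1)\colon|\xi-p/q|\ge\gamma q^{-1-\mu}\text{ for all }p/q\}
$$
has positive Lebesgue measure. For $\xi\in X$, the inequality $|\xi-p_n/q_n|<1/(q_nq_{n+1})$ gives $q_{n+1}\le q_n^\mu/\gamma$.

Let $\xi<\xi'$ be in $X$, and put $d=\xi'-\xi$. Let $n$ be the least index with $q_n\ge d^{-1/2}$. Then $n\ge1$ and $q_{n+1}\le Cd^{-\mu^2/2}=Cd^{-1/s}$. The convergents $p_n/q_n$ and $p_{n+1}/q_{n+1}$ are on opposite sides of $\xi$, at distance less than $d$ from it. So one of them, say $p/q$, lies in $(\xi,\xi')$. Then $\lfloor q\xi'\rfloor>\lfloor q\xi\rfloor$, and \eqref{eq:b} gives $b(\xi')-b(\xi)\ge(1-\lambda)^2\lambda^{q-1}$. Taking logarithms,
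$$
\xi'-\xi\le C\,h_s\big(b(\xi')-b(\xi)\big).
$$
Hence any cover of $b(X)$ by small sets $U_i$ satisfies
$$
\operatorname{Leb}(X)\le\sum_i\diam\big(X\cap b^{-1}(U_i)\big)\le C\sum_ih_s(\diam U_i).
$$
So $\Hl^s(\mathcal F_\lambda)>0$ for every $s<2$. Applying this to an exponent between $s$ and $2$ shows that $\Hl^s(\mathcal F_\lambda)=\infty$.

\subsection{The case $s\ge2$}
It suffices to treat $s=2$. A \emph{Farey interval} is an interval $J=(p/q,p'/q')\subset(0,1)$ with $p'q-pq'=1$. It has length $|J|=1/(qq')$ and contains no fraction with denominator less than $q+q'$. Two Farey intervals are nested or disjoint.

Let $b(J)$ be the image of the irrationals in $J$. By \eqref{eq:b},
$$
\diam b(J)\le\sum_{n\ge q+q'}n\lambda^{n-1}\le C\lambda^{(q+q')/2}.
$$
For large $q+q'$ it follows that
\begin{equation}\label{eq:farey}
h_2(\diam b(J))\le\frac{C}{(q+q')^2}\le C\,|J|\min\left(\frac q{q'},\frac{q'}q\right).
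\end{equation}

Let $H$ be large. The irrationals with bounded partial quotients form a null set, so they lie in an open set $O$ of measure less than $1/H$. Consider the Farey intervals with $q+q'\ge H$ that are either contained in $O$ or satisfy $\max(q/q',q'/q)\ge H$. They cover the irrationals of $(0,1)$, because consecutive convergents of $\xi$ bound a Farey interval containing $\xi$, and $q_{n+1}/q_n$ is at least the $(n+1)$-th partial quotient.

The maximal intervals of this family are disjoint and still cover the irrationals. By \eqref{eq:farey}, their images cover $\mathcal F_\lambda$ with $\sum h_2(\diam b(J))\le2C/H$. The diameters tend to zero as $H\to\infty$, so $\Hl^2(\mathcal F_\lambda)=0$.

\medskip
Finally, let $f(x)=\{\lambda x+b\}$ with $1-\lambda<b<1$. This map is piecewise $\lambda$-affine with two pieces, and $f_\delta(x)=\{\lambda x+b+\delta\}$. A map with irrational rotation number has no periodic orbit, so $\mathcal F_\lambda-b\subset\mathcal E_f$. Hence $\dim_{\log}\mathcal E_f\ge2$, and Theorem~\ref{thmA} gives equality. \qed

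\end{document}
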